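\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{dfntn}{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Kl}{Kl}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\lx}{\lessapprox}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks[3]
\begin{document}

\title[A short proof of Maynard's uniform theorem]{Primes in arithmetic progressions to large moduli: A short proof of Maynard's uniform theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maynard proved a mean value theorem for primes in arithmetic progressions which is uniform in the residue class, for moduli of size $x^{1/2+\delta}$ with a factor near $x^{1/10}$. We give a short proof, with the same ranges and the same error term. The main step is a new proof of the Type II estimate, which we reduce to the large sieve and one count of four-cycles.
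\end{abstract}
\maketitle
\tableofcontents
\parskip 5pt

\section{Introduction}

By the theorem of Bombieri and Vinogradov, to each $A>0$ there corresponds a $B>0$ for which
\begin{equation}
\sum_{q\le x^{1/2}/(\log x)^B}\sup_{(a,q)=1}\Bigl|\pi(x;q,a)-\frac{\pi(x)}{\phi(q)}\Bigr|\ll_A\frac{x}{(\log x)^A}.
\label{eq:BV}
\end{equation}
Most results for moduli beyond $x^{1/2}$ give up the supremum over $a$. Bombieri, Friedlander and Iwaniec \cite{BFI3} work with a fixed integer $a$. Zhang \cite{Zhang} and Polymath \cite{Polymath} work with smooth moduli, and need the residue classes for different moduli to be compatible. Maynard \cite[Theorem 1.1]{May3} showed that the supremum can be kept if the moduli factor suitably and one asks only for a modest saving.

\begin{thrm}[Maynard]\label{thrm:Main}
Fix a large enough absolute constant $C$. If $\delta>0$, $Q_1\le x^{1/10-3\delta}/(\log x)^C$ and $Q_2\le x^{4/10+4\delta}(\log x)^C$, then
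\[
\sum_{Q_1\le q_1\le 2Q_1}\sum_{Q_2\le q_2\le 2Q_2}\sup_{(a,q_1q_2)=1}\Bigl|\pi(x;q_1q_2,a)-\frac{\pi(x)}{\phi(q_1q_2)}\Bigr|\ll_C\delta\pi(x)+\frac{x(\log\log x)^2}{(\log x)^2}.
\]
\end{thrm}

The only proof we know of is the original one. Its core is a Type II estimate, proved through nine lemmas in \cite[\S11]{May3}. These extract common divisors at several stages, and give separate treatments of terms with a large common divisor, pseudo-diagonal terms, diagonal terms and off-diagonal terms.

Our purpose is to give a simpler proof of Theorem \ref{thrm:Main}. In our Type II argument the last three cases are replaced by one bound for one sum (Lemma \ref{lmm:Cycles}). No lattices appear, and the coefficients need not satisfy a Siegel-Walfisz condition, which also shortens the decomposition of the primes. In the estimate for three smooth variables we use primitive characters. This removes the analysis of degenerate exponential sums, and the resulting bound covers two smooth variables as well.

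Apart from classical results on sieves and primes, we quote only Weil's bound and the Birch-Bombieri bound. Both are also inputs to \cite{May3}. We use nothing proved in that paper.

\begin{rmk}
The paper \cite{May3} also contains two variants of Theorem \ref{thrm:Main}, one for partially restricted residue classes and one for a minorant of the primes. We do not treat these.
\end{rmk}

\section{Outline}

In this section we ignore factors $x^{O(\delta)}$. The moduli are $qr$ with $q\sim Q\approx x^{2/5}$ and $r\sim R\approx x^{1/10}$. The main task is to handle $\alpha*\beta$, where $\alpha$ has length $N\in(Q,x^{1/2})$ and $\beta$ has length $M\approx x/N$.

Since \eqref{eq:BV} applies to $q$, we need only compare a class $a_r\Mod{qr}$ with the class modulo $q$ which contains it. We may therefore suppose that $\beta$ has mean zero in every class modulo $q$. Let $B_r(u)$ be the sum of $\beta$ over the class $u\Mod{qr}$. We have to bound $\sum_r\sum_{n\sim N}|B_r(a_r\overline{n})|$, on average over $q$.

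The argument of \cite{May3} begins by using Cauchy-Schwarz to remove the long sequence $\beta$. We remove the short sequence instead, which leads to
\[
\sum_{r}\sum_{u\Mod{qr}}G_r(u)|B_r(u)|^2,
\]
where $G_r$ is a smoothed indicator function of the classes $a_r\overline{n}$. Write $G_r$ as its mean plus a fluctuation $F_r$. The mean contributes a Barban-Davenport-Halberstam variance, and the large sieve handles this because $M>QR$. Removing the mean at the outset is what spares us the later case analysis.

Two more applications of Cauchy-Schwarz remove $\beta$ from the terms involving $F_r$, and leave a sum over four-cycles
\[
\sum_{\substack{m_1,\dots,m_4\approx M\\ m_i\equiv m_{i+1}\Mod{qr_i}}}F_{r_1}(m_1)F_{r_2}(m_2)F_{r_3}(m_3)F_{r_4}(m_4)\qquad(m_5=m_1).
\]
We need this to be a little smaller than $Q$. We can arrange that $(r_1r_2,r_3r_4)=1$, and then the congruences are parametrized by one residue class modulo $c=q[r_1,r_2][r_3,r_4]$. Poisson summation turns the sum into an average of Kloosterman sums $S(t,v;c)$. The frequency $t=0$ is rare, and the others give $c^{1/2}\ll Q^{1/2}R^2$. We therefore win when $R^4<Q$, which explains the exponent $1/10$.

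Linnik's identity now leaves terms with one very long smooth variable, terms with three smooth variables and a cofactor below $x^{1/10}$, and terms with a divisor very near $x^{2/5}$ or $x^{1/2}$. The last of these are bounded by a sieve, and give the error term of the theorem.

\section{Acknowledgements}

The overall plan is due to Maynard \cite{May3}. This includes the Type II range, the idea of applying Cauchy-Schwarz until a complete sum involving four moduli $r_i$ appears, the sieve bound for the remaining terms (compare \cite{BFI3}), and the transfer of a small factor from $q_2$ to $q_1$. The use of Cauchy-Schwarz in Section \ref{sec:Triple} is that of \cite[\S7]{Polymath} and \cite[\S14]{May3}, which build on \cite{FI,HB,FKM}. Moving small primes into $q$ and applying \eqref{eq:BV} to $q$ are devices from \cite{Zhang,Polymath}. The colouring in Lemma \ref{lmm:Variance} is a random version of Fouvry's splitting into coprime sets \cite{Fouvry}. The factorization of $d$ in Section \ref{sec:Proof} is Vinogradov's, as in \cite[Chapter 3]{Harman}.

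\section{Notation}

Throughout, $x$ is large in terms of $C$, and $0<\delta\le10^{-5}$ (larger $\delta$ are dealt with at the start of Section \ref{sec:Proof}). We put
\[
L=\log x,\qquad D=L^C,\qquad Y=x^{\delta}D^{2\log L},\qquad X=x^{2/5}Y^{12},\qquad z=x^{1/40}.
\]
Thus $x^\delta L^A\le Y\le x^{1/10000}$ for any fixed $A$, and the bound claimed in Theorem \ref{thrm:Main} is $O(xL^{-2}\log Y)$.

Implied constants may depend on $C$, but not on $\delta$. We write $U\lx V$ if $U\ll L^{O(1)}V$ with an \emph{absolute} exponent. A quantity is \emph{negligible} if it is $\lx xD^{-1/12}$; it is then $O(x/L^2)$, since $C$ is large. A sequence is \emph{divisor-bounded} if it is $\ll\tau(n)^{O(1)}$, again with an absolute exponent.

As usual, $n\sim N$ means $N<n\le 2N$, $e(t)=e^{2\pi it}$, $\widehat f(\xi)=\int f(t)e(-\xi t)\,dt$, $[a,b]$ is a least common multiple, and $\overline n$ is the inverse of $n$ to the relevant modulus. The least and greatest prime factors of $n$ are $P^-(n)$ and $P^+(n)$, with $P^-(1)=\infty$ and $P^+(1)=1$. We fix a smooth $\eta\ge0$ supported on $[1/2,2]$ with $\sum_{k\ge0}\eta(t/2^k)=1$ for $t\ge1$. We also fix a Schwartz function $\psi\ge0$ such that $\psi\ge1$ on $[1,2]$ and $\widehat\psi$ is supported on $[-1,1]$.

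For finitely supported $f$ and $(q,r)=1$ we define
\begin{align*}
E(f;c)&=\max_{(a,c)=1}\Bigl|\sum_nf(n)\Bigl(\one_{n\equiv a\Mod c}-\frac{\one_{(n,c)=1}}{\phi(c)}\Bigr)\Bigr|,\\
\Delta(f;q,r)&=\max_{(a,qr)=1}\Bigl|\sum_{n\equiv a\Mod q}f(n)\Bigl(\one_{n\equiv a\Mod r}-\frac{\one_{(n,r)=1}}{\phi(r)}\Bigr)\Bigr|.
\end{align*}
The term subtracted in $\Delta$ is an average over reduced classes modulo $qr$, so $\Delta(f;q,r)\le2E(f;qr)$.

\begin{dfntn}[Regular moduli]
An integer $c\ge 1$ is \textbf{regular} if $\tau(c)\le L^3$ and $c=sc'$, where $P^+(s)\le D<P^-(c')$, $s\le Y$ and $c'$ is square-free. A pair $(q,r)$ is \textbf{admissible} if $qr$ is regular and $P^-(r)>D$.
\end{dfntn}

Divisors of regular integers are regular. In an admissible pair, $r$ is square-free and coprime to $q$.

\begin{dfntn}[Triple convolutions]
A \textbf{triple convolution of size $(M,N)$} is a function
\[
f(n)=\sum_{\substack{mn_1n_2n_3=n\\ m\le M}}W_m(n_1,n_2,n_3),
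\]
where, for some $N_i\ge1/2$ with $N_1N_2N_3=N$, each $W_m$ is smooth, is supported on $\prod_i[N_i/2,2N_i]$, and satisfies $\partial_1^{k_1}\partial_2^{k_2}\partial_3^{k_3}W_m\lx\tau(m)^{O(1)}\prod_iN_i^{-k_i}$ for $0\le k_i\le2$.
\end{dfntn}

\section{Main Propositions}

We deduce Theorem \ref{thrm:Main} from two estimates, which are proved in Sections \ref{sec:TypeII} and \ref{sec:Triple}.

\begin{prpstn}[Type II estimate]\label{prpstn:TypeII}
Suppose that
\[
\frac xL\ll MN\ll x,\quad x^{1/2}\lx QR\ll x^{1/2+\delta},\quad 1\le R\ll\frac{x^{1/10-3\delta}}{D},\quad QY^7\ll N\ll\frac{x^{1/2}}{Y}.
\]
If $\alpha_n,\beta_m$ are divisor-bounded and supported on $n\sim N$, $m\sim M$, then
\[
\sum_{\substack{q\sim Q,\ r\sim R\\ (q,r)\ \mathrm{admissible}}}\Delta(\alpha*\beta;q,r)\lx xD^{-1/12}.
\]
\end{prpstn}

\begin{prpstn}[Three smooth variables]\label{prpstn:Triple}
Let $1\le M,Q,R\le x$ and $N\ll x$. If $f$ is a triple convolution of size $(M,N)$, then
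\[
\sum_{\substack{q\le Q,\ r\le R\\ qr\ \mathrm{regular}}}E(f;qr)\lx Q^2R^{3/2}M^{1/2}+Q^{3/2}RM+YQ^{3/4}RMN^{1/2}.
\]
\end{prpstn}

\section{Preparatory lemmas}

\begin{lmm}[Classical upper bounds]\label{lmm:Classical}
Let $(a,c)=1$.
\begin{enumerate}
\item (Brun-Titchmarsh) An interval of length $y\ge 2c$ contains $O(y/(\phi(c)\log(y/c)))$ primes $p\equiv a\Mod c$.
\item (Shiu) If $f$ is multiplicative, $0\le f\le\tau^A$, $y\ge2$ and $c\le y^{3/4}$, then
\[
\sum_{\substack{n\le y\\ n\equiv a\Mod c}}f(n)\ll_A\frac{y}{\phi(c)\log y}\exp\Bigl(\sum_{p\le y}\frac{f(p)}{p}\Bigr).
\]
\item (Selberg) There is a divisor-bounded sequence $\lambda_d$, supported on $d\le z$, such that $\nu=1*\lambda$ is non-negative, $\nu(n)=1$ when $P^-(n)>z$, and $\sum_{n\le y}\nu(n)\ll y/L$ for $y\ge z^2$.
\end{enumerate}
\end{lmm}
\begin{proof}
See \cite[Chapter 6]{IK} for (1) and (3), and \cite[Theorem 1]{Shiu} for (2).
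\end{proof}

\begin{lmm}[Subsums]\label{lmm:Subsums}
Let $\theta_1\ge\dots\ge\theta_j\ge0$ have sum $1$ and no subsum in $[2/5,3/5]$. Then either $\theta_1>3/5$, or $j\ge3$, $\theta_3>1/5$ and $\theta_1+\sum_{i>3}\theta_i<2/5$.
\end{lmm}
\begin{proof}
Suppose that $\theta_1<2/5$. Call $\theta_i$ large if it exceeds $1/5$, and let $\sigma$ be the sum of the other terms. Adding those terms one at a time cannot carry a subsum across $[2/5,3/5]$. Hence $\sigma<2/5$, and $\theta_i+\sigma<2/5$ for each large $\theta_i$. It follows that at least three terms are large. Any two large terms have sum above $2/5$, hence above $3/5$, so there cannot be four.
\end{proof}

For the rest of this section, let $Q_1,Q_2$ be as in Theorem \ref{thrm:Main}, and assume that $x^{1/2}\lx Q_1Q_2$. Then
\begin{equation}
Q_1Q_2\le x^{1/2+\delta},\qquad Q_1\ge x^{1/10}Y^{-4},\qquad x^{2/5}\le Q_2\le x^{2/5}Y^4.
\label{eq:Sizes}
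\end{equation}
A pair $(q_1,q_2)\in[Q_1,2Q_1]\times[Q_2,2Q_2]$ is \emph{good} if $q_1q_2$ is regular and $q_2$ has a prime factor in $(Y^{30},x^{1/100}]$. Otherwise it is \emph{bad}.

\begin{lmm}[Most pairs are good]\label{lmm:Good}
The sum of $1/\phi(q_1q_2)$ is $O(1)$ over all pairs, and $O(L^{-1}\log Y)$ over bad pairs.
\end{lmm}
\begin{proof}
We have $\phi(q_1q_2)\ge\phi(q_1)\phi(q_2)$, and the sum of $1/\phi(q_i)$ over multiples of $d$ in $[Q_i,2Q_i]$ is $O(1/\phi(d))$. This gives the first claim. It also shows that pairs with $p^2\mid q_1q_2$ for some $p>D$ contribute $O(1/D)$. Since $\sum_{q_i}\tau(q_i)/\phi(q_i)\ll L$, pairs with $\tau(q_1q_2)>L^3$ contribute $O(1/L)$. By Rankin's trick with $\sigma=1/\log D$, pairs for which the $D$-smooth part of $q_1q_2$ exceeds $Y$ contribute
\[
\ll Y^{-\sigma}\Bigl(\sum_{P^+(s)\le D}\frac{s^\sigma}{\phi(s)}\Bigr)^2\ll L^{-2}(\log D)^{O(1)}.
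\]
Finally, apply Shiu's bound to $n/\phi(n)$, restricted to integers with no prime factor in $(Y^{30},x^{1/100}]$. This shows that the remaining bad pairs contribute $O(L^{-1}\log Y)$.
\end{proof}

To a good pair we attach the admissible pair $(q,r)$ in which $r$ is the product of the primes $p>D$ dividing $q_1$, and $q=q_1q_2/r$. Each $(q,r)$ arises at most $L^3$ times, and $q\le 2x^{2/5}Y^5$. Define the seminorm
\[
\|f\|=\sum_{(q_1,q_2)\text{ good}}\Delta(f;q,r).
\]

\begin{lmm}[Negligible terms]\label{lmm:Types}
The quantity $\|f\|$ is negligible in each of the following cases.
\begin{enumerate}[(I)]
\item $f(n)=\sum_{m\ell=n,\,m\ll X}W_m(\ell)$, where $W_m$ has compact support in $(0,\infty)$ and total variation $\lx\tau(m)^{O(1)}$.
\item $f=\alpha*\beta$, where $\alpha,\beta$ are divisor-bounded and supported on $n\sim N$, $m\sim M$, with $x/L\ll MN\ll x$ and $X\ll N\ll x^{1/2}/Y$.
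\item $f$ is a triple convolution of size $(M,N)$, with $1\le M\le x^{1/10}Y^{19}$ and $MN\ll x$.
\end{enumerate}
In case (III), the sum of $E(f;q_1q_2)$ over good pairs is also negligible.
\end{lmm}
\begin{proof}[Proof assuming Propositions \ref{prpstn:TypeII} and \ref{prpstn:Triple}]
In case (I), comparing the sum over $\ell$ in a progression with an integral gives $E(f;q_1q_2)\lx X$, and $Q_1Q_2X\le x^{0.91}$. Case (II) follows from Proposition \ref{prpstn:TypeII} on splitting $q$ and $r$ dyadically.

In case (III), write $q_1q_2=(q_2/p)(pq_1)$ with $p\sim P$ and $Y^{30}\le P\le x^{1/100}$. Each such factorization arises $\lx1$ times. We apply Proposition \ref{prpstn:Triple} with $Q=2Q_2/P$ and $R=4PQ_1$. By \eqref{eq:Sizes} we have $QR\ll x^{1/2}Y$, $R\ge x^{1/10}Y^{26}$ and $x^{0.39}\le Q\le x^{2/5}$. The three terms of the bound are therefore
\begin{gather*}
(QR)^2(M/R)^{1/2}\ll xY^{-3/2},\qquad (QR)Q^{1/2}M\ll x^{0.81},\\
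Y(QR)(MN)^{1/2}M^{1/2}Q^{-1/4}\ll x^{0.96},
\end{gather*}
and these are negligible.
\end{proof}

\section{Proof of Theorem \ref{thrm:Main}}\label{sec:Proof}

\begin{proof}[Proof assuming Propositions \ref{prpstn:TypeII} and \ref{prpstn:Triple}]
The sum is empty unless $\delta\le1/30$, so for $\delta>10^{-5}$ the result follows from Brun-Titchmarsh. By Cauchy-Schwarz and Brun-Titchmarsh, \eqref{eq:BV} remains true with a weight $\tau(q)$, so we may also assume that $x^{1/2}\lx Q_1Q_2$. Bad pairs contribute $O(xL^{-2}\log Y)$, by Lemma \ref{lmm:Good} and Brun-Titchmarsh.

Let $\varpi$ be the indicator function of the primes up to $x$. The summand belonging to a good pair is at most
\[
\Delta(\varpi;q,r)+\frac1{\phi(r)}\Bigl(\max_{(a,q)=1}\Bigl|\pi(x;q,a)-\frac{\pi(x)}{\phi(q)}\Bigr|+O(L)\Bigr).
\]
The second term contributes $O(x/L^2)$ by \eqref{eq:BV}. It remains to show that $\|\varpi\|\ll xL^{-2}\log Y$.

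\emph{Decomposition.} Choose a smooth $w$ with $0\le w\le1$ and $w^{(k)}\ll_k(L/x)^k$, supported on $[x/L,x]$ and equal to $1$ on $[2x/L,x-x/L]$. Brun-Titchmarsh gives $\|\varpi-w\varpi\|\ll x/L^2$. Let $\rho(n)=\one_{P^-(n)>z}$. Expanding the logarithm of $\sum_n\rho(n)n^{-s}$ gives Linnik's identity \cite{Linnik}: for $n\le x$,
\[
\sum_{j\le40}\frac{(-1)^{j-1}}{j}\sum_{\substack{n_1\cdots n_j=n\\ n_1,\dots,n_j>1}}\rho(n_1)\cdots\rho(n_j)=\begin{cases}1/k,&n=p^k,\ p>z,\\ 0,&\text{otherwise.}\end{cases}
\]
For $2\le k\le40$, a reduced class modulo the regular integer $q_1q_2$ has $\lx1$ $k$-th roots, and so contains $\lx1$ powers $p^k\le x$. These are negligible. Hence we may replace $w\varpi$ by a combination, with bounded coefficients, of $\lx1$ pieces
\[
f(n)=w(n)\sum_{\substack{n_1\cdots n_j=n\\ n_1,\dots,n_j>1}}\prod_{i\le j}\rho(n_i)\eta\Bigl(\frac{n_i}{N_i}\Bigr).
\]
Here the $N_i$ are powers of $2$ whose product $x_0$ satisfies $x/L\ll x_0\ll x$. To separate variables we use Mellin inversion:
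\begin{equation}
w(t)=\int_{\mathbb R}\widetilde w(\xi)t^{i\xi}\,d\xi\quad\text{with}\quad\int_{\mathbb R}|\widetilde w|\lx1,\qquad\text{and likewise for }\eta.
\label{eq:Mellin}
\end{equation}

\emph{Case 1: some subproduct of the $N_i$ lies in $[X,x^{1/2}/Y]$.} We group the variables accordingly, split the two products dyadically and use \eqref{eq:Mellin}. Then $\|f\|$ is negligible by Lemma \ref{lmm:Types}(II).

\emph{Case 2: Case 1 fails, but some subproduct lies in $[x_0^{2/5},x_0^{1/2}]$.} Let $f_2$ be the total contribution of all such pieces. Let $\mathcal N$ be the set of the $O(\log Y)$ powers of $2$ in $[x^{2/5}/Y,XY]\cup[x^{1/2}/Y^2,x^{1/2}Y]$. An integer $n\le x$ with $\rho(n)=1$ has $O(1)$ factorizations, so
\[
f_2(n)\ll g(n):=w(n)\sum_{N\in\mathcal N}\sum_{n_1n_2=n}\eta\Bigl(\frac{n_1}{N}\Bigr)\nu(n_1)\nu(n_2),
\]
with $\nu$ as in Lemma \ref{lmm:Classical}. That lemma gives $\sum_ng(n)\ll xL^{-2}\log Y$. Write $\nu(n_i)=\sum_{d_i\ell_i=n_i}\lambda_{d_i}$, localize $\ell_1,\ell_2$ with $\eta$, and add a dummy variable $\ell_3=1$ with weight $\eta(\ell_3)$. This expresses $g$ as a sum of $\lx1$ functions of the form (III), with $m=d_1d_2\le z^2$. By Lemmas \ref{lmm:Good} and \ref{lmm:Types},
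\[
\|f_2\|\ll\sum_{(q_1,q_2)\text{ good}}\Bigl(E(g;q_1q_2)+\frac{1}{\phi(q_1q_2)}\sum_ng(n)\Bigr)\ll\frac{x\log Y}{L^2}.
\]

\emph{Case 3: the remaining pieces.} Taking complements, we see that no subproduct lies in $[x_0^{2/5},x_0^{3/5}]$. Order the $N_i$ decreasingly. By Lemma \ref{lmm:Subsums} there is $k\in\{1,3\}$ such that $N_k>x_0^{1/5}$ and $M_0=\prod_{i>k}N_i$ satisfies
\[
M_0\ll x^{2/5}\quad\text{if }k=1,\qquad\qquad M_0N_1\ll x^{2/5}\quad\text{if }k=3.
\]
Put $m=\prod_{i>k}n_i$. For $i\le k$ the condition $n_i>1$ is automatic. For these $i$ we substitute
\[
\rho(n_i)=\sum_{\substack{d_i\ell_i=n_i\\ P^+(d_i)\le z}}\mu(d_i)
\]
and localize $\ell_i$ with $\eta(\ell_i/N_i')$, relabelling so that $N_1'$ is the largest $N_i'$. Let $(u_0,U)=(m,M_0)$ if $k=1$, and $(u_0,U)=(m\ell_1,M_0N_1')$ if $k=3$. Then $u_0\asymp U\ll x^{2/5}$. We split the sum by comparing $d=d_1\cdots d_k$ with $T=X/U\ge1$.

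Consider first the terms with $d\le T$, and treat $md$ as one variable. If $k=1$ they have the form (I). If $k=3$ they form a triple convolution of size $(M,N)$, where $N=N_1'N_2'N_3'$ and $M$ is the largest value of $md$ with non-zero weight. We have $x/L\ll MN\ll x$ and $M^3N\le(MN_1')^3\ll X^3$. Hence $M\ll x^{1/10}Y^{18}L^{1/2}$, and these terms have the form (III).

Now let $d>T$. Let $p$ be the least prime such that the $p$-smooth part $d'$ of $d$ exceeds $T$. Since $p\le z$ and the $d_i$ are square-free, $T<d'\le Tz^3$. Write $d=d'd''$, and correspondingly $d_i=d_i'd_i''$. Then $n=uv$, where $u=u_0d'$ and $v$ is the product of the other variables, and
\[
X\ll u\ll Xz^3\le x^{1/2}/Y.
\]
Split $u$ and $v$ dyadically. The minimality of $p=P^+(d')$ is a condition on $d'$ alone. So the variables in $u$ are linked to those in $v$ only by the weights $w,\eta$ and by the condition $P^+(d')<P^-(d'')$. We separate the weights by \eqref{eq:Mellin}. With $b=\min(P^-(d''),\lfloor z\rfloor+1)$, we separate the condition by
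\[
\one_{p<b}=\int_0^1e\bigl((b-p)\theta\bigr)\sum_{1\le h\le z}e(-h\theta)\,d\theta,\qquad\int_0^1\Bigl|\sum_{1\le h\le z}e(-h\theta)\Bigr|\,d\theta\ll L.
\]
At a cost $\lx1$, this leaves functions of the form (II). Thus $\|f\|$ is negligible in Case 3, and the theorem follows.
\end{proof}

\section{Further preparatory lemmas}

It remains to prove the two propositions. We use the following standard tools.

\begin{lmm}[Poisson summation]\label{lmm:Poisson}
If $f$ is a Schwartz function, or if $f(t)=1/(1+t^2)$, then
\[
\sum_{\substack{m\in\mathbb Z\\ m\equiv u\Mod c}}f\Bigl(\frac mM\Bigr)=\frac Mc\sum_{k\in\mathbb Z}\widehat f\Bigl(\frac{kM}{c}\Bigr)e\Bigl(\frac{ku}{c}\Bigr).
\]
\end{lmm}

\begin{lmm}[Large sieve {\cite[Chapter 7]{IK}}]\label{lmm:LargeSieve}
If $\gamma_m$ is supported on an interval of length $y$, and $Z\ge1$, then
\[
\sum_{d\le Z}\sum_{\substack{h\Mod d\\ (h,d)=1}}\Bigl|\sum_m\gamma_me\Bigl(\frac{hm}{d}\Bigr)\Bigr|^2\ll(y+Z^2)\sum_m|\gamma_m|^2.
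\]
\end{lmm}

\begin{lmm}[Weil bound {\cite[Corollary 11.12 and \S3.2]{IK}}]\label{lmm:Weil}
The Kloosterman sum $S(t,v;c)=\sum_{u\in(\mathbb Z/c\mathbb Z)^\times}e((tu+v\overline u)/c)$ satisfies
\[
|S(t,v;c)|\le\tau(c)(t,v,c)^{1/2}c^{1/2},\qquad|S(0,v;c)|\le(v,c).
\]
\end{lmm}

\begin{lmm}[Birch-Bombieri bound]\label{lmm:BB}
Let $\Kl_3(h;p)=p^{-1}\sum e((y_1+y_2+y_3)/p)$, summed over $y_i\in\mathbb F_p$ with $y_1y_2y_3=h$. If $p\nmid bb'k$, then
\[
\sum_{h\in\mathbb F_p^\times}\Kl_3(bh;p)\overline{\Kl_3(b'h;p)}\,e\Bigl(\frac{kh}{p}\Bigr)\ll p^{1/2}.
\]
\end{lmm}

The last lemma rests on Deligne's work. It goes back to the appendix of \cite{FI}, and in this form it is contained in \cite[Proposition 6.11]{Polymath}.

\section{Main Type II estimate}\label{sec:TypeII}

In this section we prove Proposition \ref{prpstn:TypeII}. Put
\[
K=\frac{M}{QR},\qquad\Theta=\frac{Q^2R^2}{MN},\qquad H=\frac{8QR^2}{M}=\frac{8\Theta N}{Q},\qquad J=\frac{4QR}{N}.
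\]
The hypotheses give $1\lx\Theta\lx x^{2\delta}$, and
\begin{gather}
K\ge D,\qquad QD\le N\le QR,\qquad H\ge Y,\qquad Q^{3/2}R^3\le MN,\label{eq:Easy}\\
\Theta^4\Bigl(\frac1H+\frac{R^2}{Q^{1/2}}\Bigr)\le\frac{\Theta^3Q}{N}+\frac{(QR)^{15/2}R^{5/2}}{(MN)^4}\lx\frac1{D^2}.\label{eq:Key}
\end{gather}

For $q\sim Q$, let $\mathcal R_q$ be the set of $r\sim R$ such that $(q,r)$ is admissible. For $r\in\mathcal R_q$ let $a_r$ be any integer coprime to $qr$. Here and below we suppress the dependence on $q$. Define
\[
G_r(u)=\sum_{\substack{n\in\mathbb Z\\ nu\equiv a_r\Mod{qr}}}\psi\Bigl(\frac nN\Bigr),\qquad\kappa_r=\frac{N\widehat\psi(0)}{qr},\qquad F_r(u)=G_r(u)-\kappa_r\one_{(u,qr)=1}.
\]
The function $F_r$ is real, has period $qr$, and vanishes unless $(u,qr)=1$. In that case Lemma \ref{lmm:Poisson} gives
\begin{equation}
F_r(u)=\frac{N}{qr}\sum_{0<|j|\le J}\widehat\psi\Bigl(\frac{jN}{qr}\Bigr)e\Bigl(\frac{ja_r\overline u}{qr}\Bigr).
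\label{eq:F}
\end{equation}

\begin{lmm}[Pairs with a common factor]\label{lmm:Common}
For each $q\sim Q$ we have
\[
\sum_{\substack{r,r'\in\mathcal R_q\\ (r,r')>1}}\sum_{m\in\mathbb Z}\psi\Bigl(\frac mM\Bigr)|F_r(m)F_{r'}(m)|\lx\frac{MN^2}{Q^2D}.
\]
\end{lmm}
\begin{proof}
Let $g=(r,r')$ and $c=q[r,r']$. We majorize $|F_r|$ by $G_r^+(u)=G_r(u)+\kappa_r\one_{(u,qr)=1}$. By Lemma \ref{lmm:Poisson}, the sum over $m$ is
\[
\ll\frac Mc\sum_{|k|\le c/M}\Bigl|\sum_{u\Mod c}G_r^+(u)G_{r'}^+(u)e\Bigl(\frac{ku}{c}\Bigr)\Bigr|.
\]
By \eqref{eq:F}, $G_r^+G_{r'}^+$ is a combination of the functions $\one_{(u,c)=1}e(v\overline u/c)$ whose coefficients have absolute sum $O(1)$. So Lemma \ref{lmm:Weil} shows that the terms $k\ne0$ contribute $\lx c^{1/2}\ll Q^{1/2}R$.

The sum of $G_r^+$ over a period is $O(N)$. The sum of $G_{r'}^+$ over the classes modulo $qr'$ inside one class modulo $qg$ is $O(1+N/(qg))$. Hence $k=0$ contributes
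\[
\ll\frac{MN}{c}\Bigl(1+\frac{N}{qg}\Bigr)\ll\frac{MN}{QR^2}\Bigl(g+\frac NQ\Bigr).
\]
Now $g>1$ forces $g>D$, which happens for $O(R^2/D)$ pairs, and $\sum_{r,r'}g\lx R^2$. The total is $\lx Q^{1/2}R^3+MN/Q+MN^2/(Q^2D)$, and the result follows from \eqref{eq:Easy}.
\end{proof}

For $\mathbf r=(r_1,\dots,r_4)\in\mathcal R_q^4$, with indices read modulo $4$, define
\[
\mathscr T_q(\mathbf r)=\sum_{\substack{m_1,\dots,m_4\in\mathbb Z\\ m_i\equiv m_{i+1}\Mod{qr_i}\ \forall i}}\ \prod_{i=1}^4\psi\Bigl(\frac{m_i}{M}\Bigr)F_{r_i}(m_i).
\]

\begin{lmm}[Four-cycles]\label{lmm:Cycles}
If $(r_1r_2,r_3r_4)=1$, then
\[
\sum_{\substack{q\sim Q\\ \mathbf r\in\mathcal R_q^4}}|\mathscr T_q(\mathbf r)|\lx(r_1,r_2)(r_3,r_4)\,Q^2\Bigl(\frac1H+\frac{R^2}{Q^{1/2}}\Bigr).
\]
\end{lmm}
\begin{proof}
Let $g_i=(r_{i-1},r_i)$, so that $g_1=g_3=1$, and let $\ell=[r_1,r_2][r_3,r_4]$. Given a solution of the congruences, there is a unique $u\Mod{q\ell}$ with $u\equiv m_2\Mod{q[r_1,r_2]}$ and $u\equiv m_4\Mod{q[r_3,r_4]}$. It satisfies $m_i\equiv u\Mod{q[r_{i-1},r_i]}$ for all $i$, and conversely these conditions imply the congruences. Thus
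\[
\mathscr T_q(\mathbf r)=\sum_{u\in(\mathbb Z/q\ell\mathbb Z)^\times}\ \prod_{i=1}^4\Bigl(F_{r_i}(u)\sum_{m\equiv u\Mod{q[r_{i-1},r_i]}}\psi\Bigl(\frac mM\Bigr)\Bigr).
\]
Inserting \eqref{eq:F} and Lemma \ref{lmm:Poisson}, we obtain
\begin{equation}
\mathscr T_q(\mathbf r)\ll\frac{g_2g_4}{H^4J^4}\sum_{\substack{k_1,\dots,k_4\\ |k_i|\le H/g_i}}\ \sum_{\substack{j_1,\dots,j_4\\ 0<|j_i|\le J}}|S(t,v;q\ell)|,
\label{eq:Cycle}
\end{equation}
where $t=\sum_ik_i\ell/[r_{i-1},r_i]$ and $v=\sum_ij_ia_{r_i}\ell/r_i$. By Lemma \ref{lmm:Weil},
\[
S(t,v;q\ell)\lx(v,\ell)\,\Omega_q(t),\qquad\Omega_q(t):=\begin{cases}Q,&t=0,\\ Q^{1/2}R^2(t,q)^{1/2},&t\ne0.\end{cases}
\]
We average the first factor over the $j_i$, and the second over $q$ and $k_1$.

The condition that a divisor $d$ of $[r_1,r_2]$ divides $v$ involves only $j_1$ and $j_2$. Write $d=d_0d_1d_2$ with $d_0\mid g_2$, $d_1\mid r_1/g_2$ and $d_2\mid r_2/g_2$. As the $r_i$ are square-free, $d\mid v$ forces $d_1\mid j_1$ and $d_2\mid j_2$, and determines $j_2\Mod{d_0}$ in terms of $j_1$. Since $j_1j_2\ne0$, there are no solutions unless $d_2\le J$, and then
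\[
\frac{d}{J^2}\#\{(j_1,j_2):d\mid v\}\ll\frac{d}{J^2}\cdot\frac{J}{d_1}\Bigl(1+\frac{J}{d_0d_2}\Bigr)=1+\frac{d_0d_2}{J}\ll\min\Bigl(g_2,\frac NQ\Bigr).
\]
In the last step we used $d_0\le g_2$ and $d_0d_2\le2R$. We sum over $d$ and treat $[r_3,r_4]$ in the same way. This gives, uniformly in $q$,
\begin{equation}
\frac1{J^4}\sum_{j_1,\dots,j_4}(v,\ell)\lx\min\Bigl(g_2,\frac NQ\Bigr)\min\Bigl(g_4,\frac NQ\Bigr).
\label{eq:JAverage}
\end{equation}

The integer $t$ does not depend on $q$, and every divisor of $q$ is regular and coprime to $\ell$. So for $t\ne0$,
\[
\frac1Q\sum_q(t,q)^{1/2}\ll\sum_{\substack{s\mid t,\ s\le Y\\ (s,\ell)=1}}\frac1{s^{1/2}}\prod_{\substack{p\mid t\\ p>D}}\Bigl(1+\frac1{p^{1/2}}\Bigr).
\]
The product is $O(1)$, because $t$ has $O(L)$ prime factors and $D\ge L^2$. Fix $k_2,k_3,k_4$. The coefficient of $k_1$ in $t$ divides $\ell$, and $s\le Y\le H$, so $s\mid t$ for $O(H/s)$ values of $k_1$. Also $t=0$ for at most one $k_1$. Since $\sum s^{-3/2}$ converges,
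\begin{equation}
\frac1H\sum_{|k_1|\le H}\sum_q\Omega_q(t)\ll\frac{Q^2}{H}+Q^{3/2}R^2.
\label{eq:KAverage}
\end{equation}

Finally we insert \eqref{eq:JAverage} and \eqref{eq:KAverage} into \eqref{eq:Cycle}, and sum trivially over $k_2,k_3,k_4$. The result is $\lx$ the right side of \eqref{eq:KAverage} multiplied by
\[
\prod_{i=2,4}\Bigl(1+\frac{g_i}{H}\Bigr)\min\Bigl(g_i,\frac NQ\Bigr)\le g_2g_4\Bigl(1+\frac{N}{QH}\Bigr)^2\lx g_2g_4.\qedhere
\]
\end{proof}

\begin{lmm}[Twisted variance]\label{lmm:Variance}
For each $q\sim Q$ let $\gamma_m\ll1$ be a sequence supported on $m\sim M$. Put
\[
B_r(u)=\sum_{m\equiv u\Mod{qr}}\gamma_m,\qquad\mathscr V_q=\sum_{r\in\mathcal R_q}\sum_{u\Mod{qr}}F_r(u)|B_r(u)|^2.
\]
Then $\sum_{q\sim Q}|\mathscr V_q|\lx MNKD^{-1/2}$.
\end{lmm}
\begin{proof}
We have $\mathscr V_q=\sum_m\overline{\gamma_m}\sum_rF_r(m)B_r(m)$. By Cauchy-Schwarz,
\[
|\mathscr V_q|^2\ll M\sum_{r,r'\in\mathcal R_q}U(r,r'),\qquad U(r,r'):=\sum_{m\in\mathbb Z}\psi\Bigl(\frac mM\Bigr)F_r(m)F_{r'}(m)B_r(m)\overline{B_{r'}(m)}.
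\]
Note that $B_r\ll K$ and $KN/Q=R/\Theta$. By Lemma \ref{lmm:Common}, the sum of $U(r,r')$ over $(r,r')>1$ is therefore $\lx MR^2/(\Theta^2D)$. Let $\mathscr U_q$ be the sum over $(r,r')=1$.

Colour each prime up to $2R$ red or blue, independently and uniformly at random. Call an integer red (or blue) if all its prime factors are. The probability that $r$ is red and $r'$ is blue is $\one_{(r,r')=1}/(\tau(r)\tau(r'))$. Hence, for some colouring,
\[
|\mathscr U_q|\le\Bigl|\sum_{\substack{r\text{ red}\\ r'\text{ blue}}}\tau(r)\tau(r')U(r,r')\Bigr|=\Bigl|\sum_{m_2\equiv m_4\Mod q}\gamma_{m_2}\overline{\gamma_{m_4}}A(m_2,m_4)\Bigr|,
\]
where $r,r'$ run over $\mathcal R_q$ and
\[
A(m_2,m_4)=\sum_{\substack{r\text{ red}\\ r'\text{ blue}}}\tau(r)\tau(r')\sum_{\substack{m\equiv m_2\Mod{qr}\\ m\equiv m_4\Mod{qr'}}}\psi\Bigl(\frac mM\Bigr)F_r(m)F_{r'}(m).
\]
We apply Cauchy-Schwarz again, and expand the square, calling the two copies of $(r,r',m)$ by the names $(r_1,r_4,m_1)$ and $(r_2,r_3,m_3)$. By periodicity $F_{r_4}(m_1)=F_{r_4}(m_4)$ and $F_{r_2}(m_3)=F_{r_2}(m_2)$. Also $r_1r_2$ is red and $r_3r_4$ is blue. Thus
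\[
|\mathscr U_q|^2\ll\frac{M^2}{Q}\sum_{m_2,m_4\in\mathbb Z}\psi\Bigl(\frac{m_2}{M}\Bigr)\psi\Bigl(\frac{m_4}{M}\Bigr)A(m_2,m_4)^2\lx\frac{M^2}{Q}\sum_{\substack{\mathbf r\in\mathcal R_q^4\\ (r_1r_2,r_3r_4)=1}}|\mathscr T_q(\mathbf r)|.
\]
Lemma \ref{lmm:Cycles} and \eqref{eq:Key} now give $\sum_q|\mathscr U_q|^2\lx QM^2R^4/(\Theta^4D^2)$. So, on average over $q$, the coprime pairs satisfy the same bound as the others. We conclude that $\sum_q|\mathscr V_q|^2\lx QM^2R^2/(\Theta^2D)$. The lemma follows, since $QMR/\Theta=MNK$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:TypeII}]
The terms of $\alpha*\beta$ in which $|\alpha_n|$ or $|\beta_m|$ exceeds $D^{1/12}$ are bounded by $D^{-1/12}$ times a divisor-bounded function. They are negligible by Shiu's bound. It therefore suffices to obtain the bound $\lx MND^{-1/4}$ when $|\alpha_n|,|\beta_m|\le1$.

For given $q$, write $\beta=\beta'+\gamma$ on $(M,2M]$, where $\beta'$ is constant on each class modulo $q$ and $\gamma$ has sum zero on each class. The sums of $\beta'$ over two classes modulo $qr$ which agree modulo $q$ differ by $O(1)$, so $\Delta(\alpha*\beta';q,r)\ll N$. Moreover, for any $b$,
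\[
\sum_{\substack{m\equiv b\Mod q\\ (m,r)=1}}\gamma_m=-\sum_{\substack{m\equiv b\Mod q\\ (m,r)>1}}\gamma_m\ll\sum_{p\mid r}\frac{M}{qp}\lx\frac{M}{QD}.
\]
So $\beta'$, and the term subtracted in $\Delta(\alpha*\gamma;q,r)$, contribute $\lx QRN+MN/D\ll MN/D$ in total. Choose $a_r$ to attain the maximum in $\Delta(\alpha*\gamma;q,r)$. With $B_r$ as in Lemma \ref{lmm:Variance}, it remains to bound
\[
\mathscr S=\sum_{q\sim Q}\sum_{r\in\mathcal R_q}\sum_{\substack{n\sim N\\ (n,qr)=1}}|B_r(a_r\overline n)|.
\]
By Cauchy-Schwarz,
\begin{align}
\mathscr S^2&\ll QRN\sum_{q}\sum_r\sum_{u\Mod{qr}}G_r(u)|B_r(u)|^2\nonumber\\
&\ll QRN\sum_q\Bigl(|\mathscr V_q|+\frac{N}{QR}\sum_r\sum_{u\Mod{qr}}|B_r(u)|^2\Bigr).\label{eq:FirstCauchy}
\end{align}
Put $S_b(\theta)=\sum_m\gamma_{b+qm}e(m\theta)$ for $0\le b<q$. Parseval's identity gives
\[
\sum_{u\Mod{qr}}|B_r(u)|^2=\frac1r\sum_b\sum_{h\Mod r}|S_b(h/r)|^2.
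\]
Here $S_b(0)=0$, and every other fraction $h/r$ has reduced denominator $d>D$. Also $\sum_{r\sim R,\,d\mid r}1/r\ll1/d$. Applying Lemma \ref{lmm:LargeSieve} to dyadic ranges of $d$, we find that
\[
\sum_r\sum_{u\Mod{qr}}|B_r(u)|^2\ll\Bigl(\frac{M}{QD}+R\Bigr)M\ll\frac{RKM}{D}.
\]
We insert this and Lemma \ref{lmm:Variance} into \eqref{eq:FirstCauchy}. This gives $\mathscr S^2\lx QRN\cdot MNKD^{-1/2}=(MN)^2D^{-1/2}$, as required.
\end{proof}

\section{Triple divisor function}\label{sec:Triple}

In this last section we prove Proposition \ref{prpstn:Triple}. Let $\mathfrak g(\chi)$ be the Gauss sum, let $\sum^*$ denote a sum over primitive characters, and put
\[
\mathcal K_c(h)=\frac{1}{c\,\phi(c)}\sideset{}{^*}\sum_{\chi\Mod c}\mathfrak g(\chi)^3\,\overline\chi(h).
\]

\begin{lmm}[Correlations]\label{lmm:Correlation}
Let $c,c'$ be regular, $\ell=[c,c']$ and $(b,c)=(b',c')=1$. Then for every integer $k$,
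\[
\sum_{h\Mod\ell}\mathcal K_c(bh)\overline{\mathcal K_{c'}(b'h)}\,e\Bigl(\frac{kh}{\ell}\Bigr)\lx Y^2\ell^{1/2}(k,\ell)^{1/2}.
\]
\end{lmm}
\begin{proof}
For coprime $c_1,c_2$ we have $\mathcal K_{c_1c_2}(h)=\mathcal K_{c_1}(\overline{c_2}^3h)\mathcal K_{c_2}(\overline{c_1}^3h)$. So the sum factors into sums of the same shape, with $b,b',k$ multiplied by units. There is one factor modulo the $D$-smooth part $s\le Y^2$ of $\ell$, and one for each prime $p>D$ dividing $\ell$. Since $|\mathcal K_d|\le d^{1/2}$, the first factor is at most $sY\le s^{1/2}Y^2$. As $\tau(\ell)\lx1$, it suffices to bound the factor at $p$ by $O(p^{1/2}(k,p)^{1/2})$.

If $p\mid k$, this follows from Cauchy-Schwarz and $\sum_h|\mathcal K_p(h)|^2\le p$. Let $p\nmid k$. If $p$ divides only one of $c,c'$, we use Lemma \ref{lmm:Weil} and the identity
\[
\sum_{h\Mod p}\mathcal K_p(bh)e\Bigl(\frac{kh}{p}\Bigr)=\frac1{p-1}\sideset{}{^*}\sum_{\chi\Mod p}\mathfrak g(\chi)^2\,\overline\chi(-b\overline k)=S(1,-b\overline k;p)-\frac1{p-1}.
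\]
If $p$ divides both, we use Lemma \ref{lmm:BB}, noting that $\mathcal K_p(0)=0$ and that $\mathcal K_p(h)=\Kl_3(h;p)+1/(p^2-p)$ for $p\nmid h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Triple}]
\emph{Primitive characters.} Put
\[
E^*(f;c)=\max_{(a,c)=1}\frac1{\phi(c)}\Bigl|\sideset{}{^*}\sum_{\chi\Mod c}\overline\chi(a)\sum_nf(n)\chi(n)\Bigr|.
\]
Sorting the non-principal characters by conductor gives
\[
E(f;qr)\le\sum_{\substack{q=q'e_1,\ r=r'e_2\\ q'r'>1}}\frac{E^*(f\one_{(\cdot,e_1e_2)=1};q'r')}{\phi(e_1e_2)}.
\]
For fixed $e_1,e_2$ we absorb the condition $(m,e_1e_2)=1$ into $W_m$. We remove the conditions $(n_i,e_1e_2)=1$ by M\"obius inversion, writing $n_i=d_in_i'$ with $d_i\mid e_1e_2$. The factor $\chi(d_1d_2d_3)$ either vanishes or merely changes $a$. This leaves at most $\tau(e_1e_2)^3$ triple convolutions, of sizes $(M,N/(d_1d_2d_3))$. Now $\sum_{e_1,e_2\le x}\tau(e_1e_2)^3/\phi(e_1e_2)\lx1$, and the claimed bound increases with $Q$, $R$ and $N$. So it suffices to prove that bound for $\sum_{q\sim Q}\mathscr E_q$, where $Q,R\ge1/2$ and $\mathscr E_q$ is the sum of $E^*(f;qr)$ over those $r\sim R$ for which $c=qr>1$ is regular.

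\emph{Poisson summation.} For primitive $\chi\Mod c$ we have
\[
\sum_{\mathbf n}W_m(\mathbf n)\chi(n_1n_2n_3)=\mathfrak g(\chi)^3\sum_{\mathbf h\in\mathbb Z^3}\overline\chi(h_1h_2h_3)\int_{\mathbb R^3}W_m(c\mathbf y)e(-\mathbf h\cdot\mathbf y)\,d\mathbf y.
\]
Only $h=h_1h_2h_3\ne0$ contributes, since $c>1$. Let $H_i=QR/N_i$, $H=H_1H_2H_3=(QR)^3/N$ and $\Phi(t)=1/(1+t^2)$. On integrating by parts, the integral becomes
\[
\prod_i\Phi\Bigl(\frac{h_i}{H_i}\Bigr)\int\lambda_{r,m}(\mathbf y)e(-\mathbf h\cdot\mathbf y)\,d\mathbf y,\qquad\lambda_{r,m}(\mathbf y)=\prod_i\Bigl(1-\frac{\partial_{y_i}^2}{(2\pi H_i)^2}\Bigr)W_m(c\mathbf y).
\]
Here $\lambda_{r,m}\lx\tau(m)^{O(1)}$ is supported on the box $\prod_i[0,2/H_i]$, which has volume $8/H$. Also $\prod_i\Phi(h_i/H_i)\le\Phi(h/H)$. We choose the maximizing classes $a_r$, replace the absolute values in $\mathscr E_q$ by unimodular factors, and take the worst $\mathbf y$. For some numbers $\lambda_{r,m}\lx\tau(m)^{O(1)}$, supported on $(m,qr)=1$, this gives
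\[
\mathscr E_q\ll\frac{QR}{H}\sum_{h\ne0}\tau_3(|h|)\Phi\Bigl(\frac hH\Bigr)\Bigl|\sum_{r}\sum_{m\le M}\lambda_{r,m}\mathcal K_{qr}(a_r\overline mh)\Bigr|.
\]
We have $\sum_{h\ne0}\tau_3(|h|)^2\Phi(h/H)\lx H$, also when $H<1$. So by Cauchy-Schwarz,
\begin{equation}
\mathscr E_q\lx QR\Bigl(\frac{\mathscr Z}{H}\Bigr)^{1/2},\qquad\mathscr Z:=\sum_{h\in\mathbb Z}\Phi\Bigl(\frac hH\Bigr)\Bigl|\sum_{r,m}\lambda_{r,m}\mathcal K_{qr}(a_r\overline mh)\Bigr|^2.
\label{eq:TripleCauchy}
\end{equation}

\emph{The sum $\mathscr Z$.} We expand the square and apply Lemma \ref{lmm:Poisson} modulo $\ell=q[r,r']$, with $\widehat\Phi(\xi)=\pi e^{-2\pi|\xi|}$. Distinct primitive characters are orthogonal, so the zero frequency vanishes unless $r=r'$. Its total contribution is
\[
\pi H\sum_r\frac1{\phi(qr)}\sideset{}{^*}\sum_{\chi\Mod{qr}}\Bigl|\sum_m\lambda_{r,m}\chi(m)\Bigr|^2\lx HRM\Bigl(1+\frac{M}{QR}\Bigr),
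\]
as we see by extending the sum to all characters. By Lemma \ref{lmm:Correlation}, for given $r,r',m,m'$ the other frequencies contribute
\[
\lx|\lambda_{r,m}\lambda_{r',m'}|\,Y^2\ell^{1/2}\cdot\frac H\ell\sum_{k\ne0}e^{-2\pi|k|H/\ell}(k,\ell)^{1/2}\lx|\lambda_{r,m}\lambda_{r',m'}|\,Y^2Q^{1/2}R.
\]
Hence $\mathscr Z\lx HRM+HM^2/Q+Y^2Q^{1/2}R^3M^2$. Inserting this in \eqref{eq:TripleCauchy} and summing over $q$, we obtain
\[
\sum_{q\sim Q}\mathscr E_q\lx Q^2R^{3/2}M^{1/2}+Q^{3/2}RM+YQ^{3/4}RMN^{1/2}.
\]
This proves Proposition \ref{prpstn:Triple}, and with it Theorem \ref{thrm:Main}.
\end{proof}

\end{document}
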